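\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\sN}{\mathsf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bn}{\mathbf n}
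\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Per}{Per}

\title[The refined exceptional zero phenomenon]{Heegner points, Tate periods and\\ the refined exceptional zero phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a modular elliptic curve over a totally real field $F$, and let $K/F$ be a CM extension. We prove an exceptional zero formula of Mazur--Tate type for the Heegner points of $A$ over any finite anticyclotomic extension of $K$, and for their analogues on definite quaternion algebras. There may be any number of exceptional primes, of any residue characteristics, and the leading term involves the Tate periods themselves rather than their $p$-adic logarithms. The formula holds over $\Z$ up to an explicit constant supported at Eisenstein primes. At odd non-Eisenstein primes, under a local condition which is empty for $F=\Q$, it holds in the sharp form where the Heegner point is divided by the Tamagawa numbers.
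\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a modular elliptic curve over a totally real field $F$. At a prime $v$ of split multiplicative reduction, $A$ has a Tate period $q_v\in F_v^\times$, whose valuation $\ord(q_v)$ is the Tamagawa number at $v$. If $v\mid p$, such a prime forces an \emph{exceptional zero} on the $p$-adic $L$-functions of $A$, and it contributes to their leading terms an $\cL$-invariant, namely a $p$-adic logarithm of $q_v$ divided by $\ord(q_v)$. Mazur and Tate \cite{MT} predicted that this is the limit of a finer phenomenon. For a finite abelian extension with group $\cG$ there should be a congruence in the group ring of $\cG$, to which each split multiplicative prime in the conductor contributes the Artin symbol of $q_v$. A congruence of this kind sees tame ramification and roots of unity, which disappear in a $\Z_p$-tower.

We study the anticyclotomic case. Let $K/F$ be a totally imaginary quadratic extension. Let $L/K$ be a finite anticyclotomic extension with group $\cG$, and let $I\subset\Z[\cG]$ be the augmentation ideal. Let $S$ be a set of $r\geq1$ primes of split multiplicative reduction. In this introduction they are assumed to split in $K$, and $\rec_v:F_v^\times\to\cG$ is the Artin map at a chosen prime above $v\in S$. In the \emph{definite case} one starts from an integral automorphic form attached to $A$ on a totally definite quaternion algebra, and we put $M_L=\Z$. In the \emph{indefinite case} one starts from a parametrization of $A$ by a Shimura curve, and we put $M_L=A(L)$. Evaluation at CM points gives (\S\ref{sec:theta})
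\[
\theta_L\in M_L\otimes\Z[\cG]\qquad\text{and}\qquad P\in M_K .
\]
The theta element $\theta_L$ is made of points whose conductor is divisible by the primes of $S$, and $P$ is the sum over points of conductor prime to $S$. By the formulas of Waldspurger and Gross--Zagier--Zhang \cite{YZZ}, the square of $P$ computes $L(A/K,1)$ in the definite case, and the height of the Heegner point $P$ computes $L'(A/K,1)$ in the indefinite case.

The following is known about leading terms.
\begin{itemize}
\item In the cyclotomic setting, the $p$-adic formula is due to Greenberg--Stevens \cite{GS} and, for several primes, to Spie{\ss} \cite{Spi}. Over $\Q$, cases of the refined conjecture were proved by de Shalit \cite{dS} and by Bullach--Honnor \cite{BH}.
\item In the definite setting, Bertolini--Darmon \cite{BDper} treated $F=\Q$, and Molina \cite{Mol} treated one prime $v\mid p$ over any $F$. Bergunde--Gehrmann \cite{BG} proved a group ring congruence for any $r$. It is written with automorphic periods, and $\theta_L$ is multiplied by their valuations. They also proved that the automorphic and arithmetic $\cL$-invariants agree. Hern\'andez--Molina \cite{HM} allow non-split primes in the $p$-adic formula.
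\item In the indefinite setting, a $p$-adic formula was conjectured in \cite{BDmt}; see also \cite{Dis}. For one prime $v\mid p$ it was proved by Castella \cite{Cas} over $\Q$ and by Molina \cite{Mol} over any $F$. Molina's formula involves an automorphic $\cL$-invariant, which was later identified with the arithmetic one \cite{Geh,GR}. These formulas have coefficients in a $p$-adic field. The refined conjecture of Darmon \cite{Dar}, recently studied by Castella--Sano \cite{CS}, concerns zeros coming from the Mordell--Weil group and not from Tate periods.
\end{itemize}

We prove the refined formula in both anticyclotomic settings. We know of no earlier integral exceptional zero formula of this kind for Heegner points, even for $F=\Q$ and $r=1$.

\begin{theorem}\label{thm:sharp}
Let $p$ be an odd prime such that $A[p]$ is an irreducible $\Gal(\bar F/F)$-module. Assume that
\begin{equation}\tag{H}
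A[p]\not\subset A(F_v)\quad\text{for every $v\in S$ which divides $p$.}
\end{equation}
Then, in the definite and in the indefinite case, $P$ is uniquely divisible by $\prod_{v\in S}\ord(q_v)$ in $M_K\otimes\Z_p$, and
\[
\theta_L\equiv \frac{P}{\prod_{v\in S}\ord(q_v)}\otimes\prod_{v\in S}\bigl(\rec_v(q_v)-1\bigr)\pmod{I^{r+1}}
\]
in $M_L\otimes\Z_p[\cG]$.
\end{theorem}

Condition (H) holds whenever no completion of $F$ above $p$ contains $\mu_p$, so it is empty for $F=\Q$. Nothing is assumed about the residue characteristics of $S$, the reduction type at $p$, the level, or the conductor of $L$. For instance, if $S=\{v\}$ and $L/K$ is tamely ramified at $v$, the theorem evaluates the Kolyvagin derivative at the bad prime $v$ in terms of a discrete logarithm of $q_v$. The divisibility of $P$ is predicted by the Birch and Swinnerton-Dyer conjecture and is known in many cases \cite{Jet,BCGS}; the point of the theorem is the congruence. Since $I^r/I^{r+1}$ is finite, clearing the denominator loses information.

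The congruence with the denominator cleared holds without any hypothesis. Let $m_v$ be the largest integer such that the subgroup $\mu_{m_v}$ of $A(\bar F_v)=\bar F_v^\times/q_v^\Z$ is stable under $\Gal(\bar F/F)$. Then $Q_v:=q_v^{m_v}$ is the Tate period of the isogenous curve $A/\mu_{m_v}$. Let $K^\ac$ be the maximal anticyclotomic extension of $K$, and write $M=M_{K^\ac}$.

\begin{theorem}\label{thm:Z}
We have $\theta_L\equiv0\pmod{I^r}$ and
\[
e\prod_{v\in S}\ord(Q_v)\cdot\theta_L\equiv e\,P\otimes\prod_{v\in S}\bigl(\rec_v(Q_v)-1\bigr)\pmod{I^{r+1}}
\]
in $M\otimes\Z[\cG]$, where $e\geq1$ is an explicit integer depending only on $A$ and $K$. If $A[p]$ is irreducible, then $p$ divides neither $e$ nor any $m_v$. This includes $p=2$.
\end{theorem}

In an anticyclotomic extension with group $\cG_\infty\simeq\Z_p^d$ which is unramified outside $S$, the elements $\theta_L$ form an $M$-valued measure. Its Taylor coefficients at the trivial character lie in $\hat M\otimes_{\Z_p}\mathrm{Sym}^i\cG_\infty$, where $\hat M=\varprojlim M/p^kM$.

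\begin{corollary}\label{cor:padic}
For every $p$, the coefficients of degree $i<r$ vanish, and the coefficient of degree $r$ equals $P\otimes\prod_{v\in S}\rec_v(q_v)/\ord(q_v)$ after tensoring with $\Q$.
\end{corollary}

For $r=1$ this is the formula in the main theorem of \cite{Mol}, with the geometric $\cL$-invariant, and read before the formal group logarithm is applied.

Theorem \ref{thm:main} is a more precise version of these results. It is equivariant for the subextension of $L$ in which $S$ splits, and it allows inert and ramified primes in $S$. In their presence $P$ is replaced by an invariant of plectic type (compare \cite{HM,For}), which we do not evaluate. We have not been able to remove the constant $e$ at Eisenstein primes, nor to prove Theorem \ref{thm:sharp} for $p=2$ or without (H). Our formulas take values in the points of $A$; we do not treat their lifts to the extended Mordell--Weil group of \cite{BDmt}.

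\subsection*{Outline of the proof}
As in \cite{Spi,DS,Mol,BG}, the leading term of $\theta_L$ is a toric period of a cup product of local cocycles (\S\ref{sec:theta}). We must compare these cocycles with the Tate periods modulo an arbitrary prime power.

We first do this on definite quaternion algebras, for eigenforms with values in a finite group (\S\ref{sec:periods}). As in \cite{BDper}, the cocycle at $v$ is the period map of a Shimura curve uniformized at $v$. A torsion eigenform need not come from a quotient of the Jacobian, so we argue differently from there on. The period map is induced by an element of the group ring of $\Gal(\bar F/F)$, and the Cayley--Hamilton identity relates it to Hecke operators. To divide by the Tamagawa numbers we prove a generation statement for forms that are new at $S$. Its proof adapts Mazur's principle and Ribet's exchange of two primes \cite{Rib}; see \cite{MS} for a related use of an auxiliary prime.

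The reduction of Heegner points at a prime inert in $K$ is a torsion eigenform on a definite algebra, as in the Jochnowitz congruences of \cite{BDjoch}. Hence the indefinite formula holds locally at almost all inert primes, up to Eisenstein terms. This alone does not imply the global formula. In \S\ref{sec:main} we write the error as a norm from a cyclic extension ramified at an auxiliary split prime, and we show that this norm kills both the Eisenstein terms and the locally trivial classes.

\subsection{Notation}
We write $\Gal_F$ for an absolute Galois group, $\rho_A$ for the representation on $T_pA$, $\chi$ for the $p$-adic cyclotomic character, and $a_\ell$ for the trace of Frobenius on $A$ at a prime $\ell$ of $F$. The curve $A$ has a multiplicative prime, so it has no complex multiplication, and its adelic Galois image is open \cite{Ser}. In particular $m_v$ is finite and $A(K^{ab})$ has finite torsion.

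The finite adeles are $\hat F$, and $\hat F^S$ denotes those away from $S$. Let $T=K^\times/F^\times$, viewed as a torus over $F$. Put $T_S=\prod_{v\in S}T(F_v)$, with maximal compact subgroup $T_S^0$. The field $K^\ac$ is defined by the Artin isomorphism $\rec:T(F)\backslash T(\hat F)\to\Gal(K^\ac/K)$, which we normalize by \eqref{eq:shimura} below. Every complex conjugation acts on this group by inversion. A congruence modulo an ideal $J$ in $M\otimes\Z[\cG]$ means an equality in $M\otimes\Z[\cG]/J$.

From now on $S=S^+\sqcup S^-$ is any non-empty set of primes of split multiplicative reduction, $S^+$ consists of those which split in $K$, and $r=\#S^+$.

\section{Local theory}

\subsection{Cocycles of the Steinberg representation}
Let $v$ be a finite prime, with valuation ring $\cO_v$ and uniformizer $\varpi$. Put $G_v=\PGL_2(F_v)$, and identify $t\in F_v^\times$ with $\mathrm{diag}(t,1)$. Let $\St_v$ be the $G_v$-module of locally constant functions $\PP^1(F_v)\to\Z$ modulo constants. It is a free abelian group.

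For $(x,y)\in F_v^2\setminus\{0\}$, put $\nu(x,y)=y$ if $\ord x\geq\ord y$, and $\nu(x,y)=x$ otherwise. Then $c(g)=(\nu\circ g^{-1})/\nu$ is a $1$-cocycle of $G_v$ with values in $C(\PP^1(F_v),F_v^\times)/F_v^\times$. A homomorphism $\lambda:F_v^\times\to N$ with open kernel gives
\[
c_\lambda=\lambda\circ c\in Z^1(G_v,\St_v\otimes N),
\]
which is additive in $\lambda$. These cocycles define the extensions of $\St_v$ used in \cite{Spi,Mol}. For $t\in F_v^\times$ we have $c_\lambda(t)(x)=\lambda(x/t)1_{x\notin t\cO_v}-\lambda(x)1_{x\notin\cO_v}$. Modulo constants this gives
\begin{equation}\label{eq:ct}
c_\lambda(t)=(1-t)(\lambda\cdot1_{\cO_v}),\qquad c_{\ord}(\cO_v^\times)=0,\qquad c_{\ord}(\varpi)=1_{\varpi\cO_v}.
\end{equation}

\subsection{The tree}
Let $\sK_v=\PGL_2(\cO_v)$. Let $\sI_v$ be the Iwahori subgroup which stabilizes $\cO_v\subset\PP^1(F_v)$, and let $\sN_v$ be its normalizer. The chains and the compactly supported cochains of the barycentric subdivision of the Bruhat--Tits tree give exact sequences
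\begin{gather}
0\to\Z[G_v/\sI_v]\xrightarrow{\ \partial\ }\Z[G_v/\sK_v]\oplus\Z[G_v/\sN_v]\to\Z\to0,\label{eq:tree1}\\
0\to\Z[G_v/\sK_v]\oplus\Z[G_v/\sN_v]\xrightarrow{\ \partial^t\ }\Z[G_v/\sI_v]\to\St_v\to0.\label{eq:tree2}
\end{gather}
In \eqref{eq:tree2} the trivial coset maps to $1_{\cO_v}$. The path from the base vertex to its translate by $g$ has image $\pm2c_{\ord}(g)$ in $\St_v$, with a fixed sign. Indeed, both sides are cocycles which vanish on $\sK_v$, and they agree at $\varpi$ by \eqref{eq:ct}.

\section{Automorphic forms and Shimura curves}

\subsection{Eigenforms}
Let $B\supset K$ be a quaternion algebra over $F$ which is split at $S$, and let $G=G_B=B^\times/F^\times$. For $v\in S$ we identify $G(F_v)$ with $G_v$ in such a way that $T(F_v)$ is the diagonal torus if $v\in S^+$, and a fixed non-split torus if $v\in S^-$. The orbit of $1\in\PP^1(F_v)$ identifies $T(F_v)$ with $F_v^\times$ in the first case and with $\PP^1(F_v)$ in the second. Hence a compact open set $H\subset T_S$ defines an element $1_H$ of the representation $\St_S=\bigotimes_{v\in S}\St_v$ of $G_S=\prod_{v\in S}G_v$.

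If $B$ is totally definite and $M$ is an abelian group, let $\cA$ be the space of locally constant functions $G(F)\backslash G(\hat F)\to M$. If $B$ splits at exactly one real place, let $\cA=\varinjlim\mathrm{Mor}_F(X_{U},A)$, where $X_U$ runs over the compactified Shimura curves of $G$.

\begin{definition}
Let $U\subset G(\hat F^S)$ be a compact open subgroup. An \emph{eigenform of level $U$} is a $G_S$-linear map $\phi:\St_S\to\cA^U$ such that the Hecke operators satisfy $\cT_\ell\phi=a_\ell\phi$ for almost all $\ell$.
\end{definition}

Suppose that the representation of $A$ transfers to $G$. Then every $G_S$-linear map from $\St_S$ to the $U$-invariants of the rational model of the transfer has a non-zero multiple which comes from an eigenform, with $M=\Z$ in the definite case. For the indefinite case see \cite[Chapter 3]{YZZ}; one uses that $\St_S$ is finitely presented and that $\mathrm{Mor}_F(X_U,A)$ has finite torsion.

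In the indefinite case we put $M=A(K^\ac)$. Let $z_K$ be the fixed point of $T(F)$ in the upper half plane. We write $\phi(s)(g)\in M$ for the value of $\phi(s)$ at the CM point $[z_K,g]$. This function of $g\in G(\hat F)$ is left $T(F)$-invariant, and Shimura's reciprocity law reads
\begin{equation}\label{eq:shimura}
\rec(t)\bigl(\phi(s)(g)\bigr)=\phi(s)(tg),\qquad t\in T(\hat F).
\end{equation}

We call a level \emph{neat} if, at some prime of residue characteristic $\ell_0>2[F:\Q]+1$, it has a pro-$\ell_0$ group as a direct factor. No group $G_B(F)$ has an element of order $\ell_0$. Hence no non-trivial element of finite order in $G_B(F)$ is conjugate into a neat level.

\subsection{Reduction of Heegner points}\label{sec:red}
Let $\phi$ be an eigenform of level $U$ on an indefinite algebra $B$. Let $\fl$ be a prime inert in $K$, outside a finite set depending on $\phi$, and let $\fL\mid\fl$ be a place of $K^\ac$. Its residue field $k_\fL$ is that of $K_\fl$. Let $D$ be the totally definite algebra obtained from $B$ by changing the invariants at $\fl$ and at the split real place.

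For every level $U_S\subset G_S$, the curve $X_{UU_S}$ has good reduction at $\fl$. Its supersingular points are in bijection with $G_D(F)\backslash G_D(\hat F)/U^\fl U_S\cO_{D,\fl}^\times$, equivariantly for the adeles away from $\fl$. One can choose this bijection, an embedding $K\subset D$, and an isomorphism $G_B(\hat F^\fl)\simeq G_D(\hat F^\fl)$ which is the identity on $T$, so that $[z_K,g]$ reduces to the class of $g$ for every $g\in G_B(\hat F^\fl)$. See \cite[\S11]{Ca1} and \cite[\S3]{CV}. The morphisms $\phi(s)$ extend to the smooth models by the N\'eron property. Restricting them to the supersingular points, we obtain an eigenform $\phi_\fL$ on $D$, with values in the finite group $A(k_\fL)$, such that
\begin{equation}\label{eq:red}
\phi_\fL(s)(g)=\phi(s)(g)\bmod\fL,\qquad g\in G_B(\hat F^\fl).
\end{equation}
Its level at $\fl$ contains $T(F_\fl)$.

\subsection{Jacobians with bad reduction}\label{sec:jac}
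Let $D$ be totally definite and split at a prime $v$, and put $G=G_D$. Fix a prime number $p$ and a generator of $\Z_p(1)$. For a level $U'\subset G(\hat F)$ write $\bM(U')=\Z_p[G(F)\backslash G(\hat F)/U']$. We display only the part of the level under discussion.

Let $U\subset G(\hat F^v)$ be neat, and let the $g_i$ represent $G(F)\backslash G(\hat F^v)/U$. The groups $\Gamma^i=G(F)\cap g_iUg_i^{-1}$ are free cocompact lattices in $G_v$. By \eqref{eq:tree1} and \eqref{eq:tree2},
\[
Y_v:=\bigoplus_iH_1(\Gamma^i,\Z_p)=\ker\partial,\qquad E_v:=\bigoplus_iH_0(\Gamma^i,\St_v\otimes\Z_p)=\coker\partial^t
\]
are a submodule and a quotient of $\bM(\sI_v)$. Both are free over $\Z_p$. Change the invariants of $D$ at $v$ and at one real place, and consider the Shimura curve over $F$ of the resulting adjoint group. We take the level to be $U$ away from $v$, and the whole compact local group at $v$. Let $W_v$ be the $p$-adic Tate module of its Jacobian. We use the following known results. All the maps in them commute with pull-back, push-forward and translation at the other primes.

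\begin{theorem}\label{thm:geom}
\begin{enumerate}
\item[(a)] For almost all $\ell$ we have $\mathrm{Frob}_\ell+\mathrm N(\ell)\mathrm{Frob}_\ell^{-1}=\cT_\ell$ on $W_v$. Each Hecke eigenspace of $W_v\otimes\bar\Q_p$ is a sum of copies of the two-dimensional representation attached to its eigenvalues.
\item[(b)] There is an exact sequence of $\Gal_{F_v}$-modules
\[
0\to E_v(1)\to W_v\xrightarrow{\ \pr\ }Y_v\to0.
\]
For $n=p^k$, its connecting map $Y_v\to H^1(F_v,E_v\otimes\mu_n)=E_v\otimes F_v^\times/n$ sends $\gamma\in\Gamma^i$ to the class of $c(\gamma)$.
\item[(c)] Let $v'\nmid p$ be another prime at which $D$ splits, and let the level away from $v'$ be neat. Let $\tau$ be an element of the inertia group at $v'$ which generates its maximal pro-$p$ quotient. After localization at a non-Eisenstein maximal ideal, $(\tau-1)^2=0$ on $W_v(\sI_{v'})$, and
\[
\ker(\tau-1)/\im(\tau-1)\simeq W_v(\sK_{v'})^2.
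\]
\end{enumerate}
\end{theorem}

For (a) see \cite{Ca1,Ca2,BLR}. Part (b) combines the \v{C}erednik--Drinfeld uniformization \cite{BZ,Var} with the Manin--Drinfeld theorem in the form of \cite{Das,BG}; a possible sign is absorbed in $\pr$. The uniformization is defined over $F_v$ because we have divided by the whole local group at $v$. For (c) see \cite{Ca1,Jar} and \cite[\S2]{MS}. The special fibre at $v'$ consists of two copies of the curve of level $\sK_{v'}$, crossing at the supersingular points. The image of $\tau-1$ is the whole toric part of the Tate module, because the component group is Eisenstein.

\section{Theta elements}\label{sec:theta}

\subsection{Definition}
Fix an eigenform $\phi$ of level $U$, with $M=\Z$ in the definite case and $M=A(K^\ac)$ in the indefinite case. Fix a finite extension $L/K$ in $K^\ac$ with group $\cG$, and an open subgroup $V\subset T(\hat F^S)\cap U$ with trivial image in $\cG$. The group $\Gamma=T(F)\cap V$ is a cocompact lattice in $T_S$. Write $\Gamma=\Gamma_{\rm tors}\times\Gamma_1$ with $\Gamma_1\simeq\Z^r$, and put $u=\#\Gamma_{\rm tors}$. For a sufficiently small compact open subgroup $H\subset T_S$, define
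\[
\theta_L=u\sum_{t\in T(F)\backslash T(\hat F)/HV}\phi(1_H)(t)\otimes\rec(t)\in M_L\otimes\Z[\cG].
\]
This does not depend on $H$. Up to normalization, and before taking logarithms, it is the image in $\cG$ of the distribution of \cite{Mol}. Put $\cY=T(F)\backslash T(\hat F^S)/V$ and $\mu_g(s)=\phi(s)(g)$ for $g\in G(\hat F^S)$. Then
\begin{equation}\label{eq:theta}
\theta_L=\sum_{y\in\cY}\rec(y)\int_{\Gamma_1\backslash T_S}\rec(t)\,d\mu_y(t).
\end{equation}

Let $\rec_v:T(F_v)\to\cD_v\subset\cG$ be the restriction of $\rec$, where $\cD_v$ is its image. Fix a subgroup $\cD\subset\cG$ containing $\cD_v$ for all $v\in S$, and let $L_0$ be its fixed field. Let $I_\cD$ and $I_v$ be the ideals of $\Z[\cG]$ generated by the elements $\sigma-1$ with $\sigma\in\cD$ and $\sigma\in\cD_v$ respectively. Put $I_S=\prod_{v\in S}I_v$. We have a homomorphism
\begin{equation}\label{eq:mult}
\Bigl(\bigotimes_{v\in S}\cD_v\Bigr)\otimes\Z[\cG/\cD]\longrightarrow I_S/I_\cD I_S,\qquad(\otimes_v\sigma_v)\otimes\sigma\longmapsto\sigma\prod_v(\sigma_v-1).
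\end{equation}

\subsection{Cohomological interpretation of $\theta_L$}
Let $f$ be an eigenform of level $U'$ on any of our algebras, with values in a group $M'$. A pair $(g,\Gamma')$ is \emph{admissible} if $g\in G(\hat F^S)$, the subgroup $\Gamma'\subset\Gamma_1$ has finite index, and $g^{-1}\Gamma'g\subset U'$. The functional $s\mapsto f(s)(g)$ is then $\Gamma'$-invariant. For $z\in H^r(T_S,\St_S\otimes N)$, we restrict $z$ to $\Gamma'$, apply this functional, and evaluate on the fundamental class $[\Gamma']$. The result is denoted by
\[
\Per(f,g,\Gamma';z)\in M'\otimes N .
\]
All the lattices $\Gamma'$ are oriented by one orientation of $T_S/T_S^0=\Z^r$. Since $T_S$ is abelian and acts trivially on its cohomology, the period does not change if the functional is translated by $T_S$. Thus it depends only on $T(F)gU'$. In the indefinite case \eqref{eq:shimura} gives
\begin{equation}\label{eq:pergal}
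\rec(t)\Per(\phi,g,\Gamma';z)=\Per(\phi,t^Sg,\Gamma';z),\qquad t=t_St^S\in T(\hat F).
\end{equation}
We put
\[
\Pi(z)=\sum_{y\in\cY}\Per(\phi,y,\Gamma_1;z)\otimes\rec(y)\in M\otimes N\otimes\Z[\cG/\cD].
\]

For $v\in S^-$, a homomorphism $\lambda:T(F_v)\to N$ with open kernel is a function on $\PP^1(F_v)$ which is invariant modulo constants. We write $c_\lambda\in H^0(T(F_v),\St_v\otimes N)$ for its class. For a family $\lambda=(\lambda_v)_{v\in S}$ we write $c_\lambda$ for the cup product of the $c_{\lambda_v}$, in a fixed order. The next result is a variant of \cite[\S3]{DS} and \cite[\S1]{BG}.

\begin{proposition}\label{prop:lead}
We have $\theta_L\equiv0\pmod{I_S}$. For a suitable orientation, $\theta_L\bmod I_\cD I_S$ is the image of $\Pi(c_{\rec})$ under \eqref{eq:mult}.
\end{proposition}

\begin{proof}
For each $v\in S$, let $X_v$ be a $T(F_v)$-module, and let $s_v\in X_v$ be fixed by the maximal compact subgroup. If $v\in S^+$, let $z[s_v]$ be the $1$-cocycle which vanishes on $\cO_v^\times$ and sends $\varpi$ to $s_v$. If $v\in S^-$, let $z[s_v]=s_v$ in degree $0$. Poincar\'e duality for $\Z^r$ identifies $\bigcup_v z[s_v]$ with the class of $s=\otimes_vs_v$ in the coinvariants, for the appropriate orientation. It also identifies restriction with transfer. Hence every $\Gamma_1$-invariant functional $\mu$ on $\bigotimes_v X_v$ satisfies
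\begin{equation}\label{eq:PD}
\mu\Bigl(\bigcup_vz[s_v]\Bigr)\cap[\Gamma_1]=\sum_{t\in\Gamma_1\backslash T_S/T_S^0}\mu(ts).
\end{equation}

Take $X_v=\St_v\otimes\Z[\cD_v]$, with $T(F_v)$ acting on both factors. Let $s_v$ be the function equal to $\rec_v$ on the maximal compact subgroup of $T(F_v)$ and to $0$ elsewhere. Let $\mu$ be $\mu_y$ followed by multiplication in $\Z[\cD]$. It is invariant because $\prod_{v\in S}\rec_v$ is trivial on $\Gamma$. The right hand side of \eqref{eq:PD} is now the integral in \eqref{eq:theta}.

Let $J_v\subset\Z[\cD_v]$ be the augmentation ideal. For $v\in S^+$ we have $z[s_v](t)=(1-t)(\rec_v\cdot1_{\cO_v})$. Subtracting the coboundary of $1_{\cO_v}$ gives the cocycle $(1-t)((\rec_v-1)1_{\cO_v})$, which has values in $\St_v\otimes J_v$. For $v\in S^-$ we have $s_v=\rec_v-1\in\St_v\otimes J_v$, since constants vanish in $\St_v$. Therefore $\theta_L\equiv0\pmod{I_S}$. In both cases the reduction to $\St_v\otimes J_v/J_v^2=\St_v\otimes\cD_v$ is $c_{\rec_v}$, by \eqref{eq:ct}. This gives the second assertion.
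\end{proof}

We define
\[
P_\cD=\Pi\Bigl(\bigcup_{v\in S^+}c_{\ord}\cup\bigcup_{v\in S^-}c_{\rec_v}\Bigr)\in M\otimes\Bigl(\bigotimes_{v\in S^-}\cD_v\Bigr)\otimes\Z[\cG/\cD].
\]
If $S^-=\emptyset$, then \eqref{eq:ct} and \eqref{eq:PD} show that
\[
P_\cD=\sum_{t\in T(F)\backslash T(\hat F)/T_S^0V}\phi\bigl(\otimes_v1_{\cO_v}\bigr)(t)\otimes\rec(t)\in M_{L_0}\otimes\Z[\cG/\cD].
\]
Note that $1_{\cO_v}$ is the new vector of $\St_v$. The element $P$ of the introduction is $P_\cG$.

\section{Automorphic periods and Tate periods}\label{sec:periods}

In this section $D$ is totally definite, $G=G_D$, and $n$ is a power of a prime $p$.

\subsection{One prime}\label{sec:one}
We keep the notation of \S\ref{sec:jac} and regard $E_v$ as a subgroup of $W_v$. The group ring $\Z_p[\Gal_F]$ has the anti-involution given by $h^*=\chi(h)h^{-1}$. Put $\tr(x)=x+x^*$. For $h\in\Gal_F$, there are infinitely many $\ell$ whose Frobenius acts as $h$ on $W_v/n\oplus A[n]$. For these, Theorem \ref{thm:geom}(a) gives $\tr(h)=\cT_\ell$ on $W_v/n$, and $a_\ell\equiv\tr\rho_A(h)$ modulo $n$. Thus every $\tr(x)$ acts on $W_v/n$ as a Hecke operator, whose eigenvalue on an eigenform is $\tr\rho_A(x)$.

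For $h\in\Gal_F$ we define a Hecke-linear map
\[
b_{v,h}:E_v\to Y_v,\qquad b_{v,h}(a)=\pr(ha).
\]
We call $x\in\Z_p[\Gal_F]$ \emph{strictly triangular} if both $x$ and $x^*$ kill $E_v$ and map $W_v$ into $E_v$. Such an $x$ induces a map $x:Y_v\to E_v$. From $\tr(xh)=xh+h^*x^*$ and $\tr(hx)=hx+x^*h^*$ we get
\begin{equation}\label{eq:CH}
x\circ b_{v,h}=\tr(xh)\ \text{ on }E_v,\qquad b_{v,h}\circ x=\tr(hx)\ \text{ on }Y_v.
\end{equation}
The same definition and the same identities apply modulo $n$.

Assume now that $v\in S$. Take the basis of $T_pA$ given by the generator of $\Z_p(1)$ and a compatible system of roots of $q_v$. Let $\kappa_v(h)\in\Z_p$ be the lower left entry of $\rho_A(h)$. These entries generate the ideal $m_v\Z_p$.

\begin{lemma}\label{lem:x}
For every homomorphism $\lambda:F_v^\times\to\Z/n$ there is $x_\lambda\in\Z[\Gal_{F_v}]$ with the following properties. At every neat level it is strictly triangular modulo $n$ and induces the map $\gamma\mapsto c_\lambda(\gamma)$ from $Y_v/n$ to $E_v/n$. Moreover $\tr\rho_A(x_\lambda h)\equiv\lambda(q_v)\kappa_v(h)$ modulo $n$ for all $h\in\Gal_F$.
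\end{lemma}

\begin{proof}
The group $Z^1(\Gal_{F_v},\Z/n(1))$ is finite, so evaluation at finitely many elements $\sigma_j$ embeds it in a power of $\Z/n$. Kummer theory makes $\lambda$ a functional on this group. Since $\Z/n$ is self-injective, there are integers $n_j$ with $\lambda([\beta])=\sum_jn_j\beta(\sigma_j)$ for all cocycles $\beta$. Put $x_\lambda=\sum_jn_j(\sigma_j-1)$. Taking for $\beta$ the coboundary $\chi-1$, we find $\sum_jn_j(\chi(\sigma_j)-1)\equiv0$. Hence $x_\lambda$ and $x_\lambda^*$ are zero on both $E_v(1)/n$ and $Y_v/n$. Theorem \ref{thm:geom}(b) identifies the induced map. In the same way $\rho_A(x_\lambda)\equiv\left(\begin{smallmatrix}0&\lambda(q_v)\\0&0\end{smallmatrix}\right)$.
\end{proof}

For $\lambda:F_v^\times\to\Z/n$ we put $\lambda^\sharp=\ord(Q_v)\lambda-\lambda(Q_v)\ord$.

\begin{proposition}\label{prop:one}
Let $f$ be a homomorphism from $E_v$ to a $\Z/n$-module, with $f\circ\cT_\ell=a_\ell f$ for almost all $\ell$. Then $f(c_{\lambda^\sharp}(\gamma))=0$ for all $i$ and all $\gamma\in\Gamma^i$.
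\end{proposition}

\begin{proof}
Let $x=x_\lambda$ and $y=x_{\ord}$. Computing $x\circ b_{v,h}\circ y$ in two ways by \eqref{eq:CH}, we find $\tr(xh)\,y=\tr(hy)\,x$ as maps $Y_v/n\to E_v/n$. Applying $f$ gives
\[
\kappa_v(h)\bigl(\lambda(q_v)\,f\circ y-\ord(q_v)\,f\circ x\bigr)=0 .
\]
This holds for every $h$, so we may replace $\kappa_v(h)$ by $m_v$.
\end{proof}

\subsection{Several primes}

\begin{definition}
A class $z\in H^r(T_S,\St_S/n)$ is \emph{negligible} if
\[
\Per(f,t^2g,\Gamma';z)=\Per(f,g,\Gamma';z)
\]
for every totally definite $D\supset K$ split at $S$, every eigenform $f$ on $D$ of neat level with values in a finite $\Z/n$-module, every admissible pair $(g,\Gamma')$, and every $t\in T(\hat F^S)$.
\end{definition}

\begin{proposition}\label{prop:negl}
Let $v\in S^+$, $S'=S\setminus\{v\}$ and $z'\in H^{r-1}(T_{S'},\St_{S'}/n)$. Then $c_{\lambda^\sharp}\cup z'$ is negligible for every $\lambda:F_v^\times\to\Z/n$.
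\end{proposition}

\begin{proof}
Let $f$ have neat level $U$. Let $s\in\St_{S'}$ be fixed by a compact open subgroup $U'\subset G_{S'}$. Proposition \ref{prop:one} applies to $f(\,\cdot\otimes s)$ at level $UU'$. It shows that the formula
\[
\psi(s)(g_ih)=f(c_{\lambda^\sharp}(h)\otimes s)(g_i),\qquad h\in G_v,
\]
defines a function on $G(F)\backslash G(\hat F)/UU'=\coprod_i\Gamma^i\backslash G_v$. By the cocycle relation,
\begin{equation}\label{eq:psi}
(h-1)\psi(s)=f(c_{\lambda^\sharp}(h)\otimes s),\qquad h\in G_v .
\end{equation}
Doing this on a basis of $\St_{S'}$, we obtain $\psi\in\Hom(\St_{S'},\cA^U)$ satisfying \eqref{eq:psi}. For $h'\in G_{S'}$, the translate $h'\psi$ satisfies \eqref{eq:psi} too. So the cocycle $\epsilon(h')=h'\psi-\psi$ has values in $\Hom(\St_{S'},\cA^{UG_v})$. On $G_S$ we have
\[
hh'\psi-\psi=f(c_{\lambda^\sharp}(h)\otimes\cdot\,)+\epsilon(h').
\]
Therefore $\Per(f,g,\Gamma';c_{\lambda^\sharp}\cup z')$ is the value at $g$ of a function in $\cA^{UG_v}$ which does not depend on $g$, namely a representative of $-(\epsilon\cup z')\cap[\Gamma']$. By strong approximation, a $G_v$-invariant function in $\cA$ is left invariant under the finite adeles of $D$ of reduced norm one. The element $t^2$ is represented by $t/\bar t$, which has norm one.
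\end{proof}

\subsection{Division by the Tamagawa numbers}
The rest of this section proves the following result.

\begin{proposition}\label{prop:div}
Assume that $S=S^+$, that $p$ is odd, that $A[p]$ is irreducible, and that \textup{(H)} holds. Let $f$ be an eigenform on $D$ of neat level $U$, with values in a finite $p$-group $M'$, and let $(g,\Gamma')$ be admissible. Then there is $\omega\in M'$ such that
\[
\Per(f,g,\Gamma';c_\lambda)=\prod_{v\in S}\lambda_v(q_v)\cdot\omega\quad\text{in }M'/nM'
\]
for every power $n$ of $p$ and every family of homomorphisms $\lambda_v:F_v^\times\to\Z/n$.
\end{proposition}

Choose a prime $w\notin S$, not dividing $p$, at which $D$ splits, $U$ is maximal, $A$ has good reduction, and the Frobenius acts on $A[p]$ as a complex conjugation. Then $a_w\equiv\mathrm N(w)+1\equiv0$ modulo $p$. We let the level vary among $\sK$, $\sI$, $\sN$ at each prime of $S\cup\{w\}$, and we keep it equal to $U$ elsewhere.

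Consider the $\Z_p$-algebra generated on $\bM(\sI_{S\cup\{w\}})$ by the $\cT_\ell$, for $\ell$ outside a large finite set. Let $\TT$ be its localization at $\fm=(p,\cT_\ell-a_\ell)$. We may assume $f\neq0$, so that $\TT\neq0$. \emph{All modules in this subsection are localized at $\fm$.} The module $A[p]$ is odd and irreducible, hence absolutely irreducible. By \cite{Tay,Ca3} there is a representation $\rho$ of $\Gal_F$ on $\cV=\TT^2$ with $\tr\rho(\mathrm{Frob}_\ell)=\cT_\ell$ and $\det\rho=\chi$, and its image spans $\mathrm M_2(\TT)$. By Theorem \ref{thm:geom}(a), each $W_v$ is an $\mathrm M_2(\TT)$-module. It is therefore functorially of the form $\cV\otimes_\TT W'$.

The modules $\bigoplus_iH_0(\Gamma^i,\Z_p)$ are Eisenstein, by strong approximation. Hence at each prime the map $\partial$ is surjective on $\bM$, and its transpose $\partial^t$ is injective, even modulo $p$.

For $J\subset S$, a \emph{system} $\bX$ is a family of modules indexed by the levels at $J$, with compatible push-forward maps. The tensor product of the maps $\partial$ at the primes of $J$ defines a complex $C_J(\bX)$ in degrees $0,\dots,\#J$. Write $\bX_J\subset\bX(\sI_J)$ for its top homology. We say that $\bX$ is \emph{$J$-acyclic} if all its other homology vanishes. If $0\to\bX'\to\bX\to\bX''\to0$ is exact and $\bX'$ is $J$-acyclic, then $\bX_J\to\bX''_J$ is onto, and $\bX''$ is $J$-acyclic if $\bX$ is.

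We also regard $b_{v,h}$ as the endomorphism $\bM(\sI_v)\to E_v\to Y_v\subset\bM(\sI_v)$. It commutes with pull-back and push-forward at the other primes.

\begin{lemma}\label{lem:nonscalar}
Let $v\in S\cup\{w\}$, and assume that $\Gal_{F_v}$ acts non-trivially on $A[p]$. Then there is $h$ such that $b_{v,h}:E_v\to Y_v$ is bijective at all levels. Moreover $W_v\simeq\cV\otimes_\TT E_v$ as $\Gal_F$-modules, functorially in the level.
\end{lemma}

\begin{proof}
Let $\sigma\in\Gal_{F_v}$ act non-trivially on $A[p]$. For $h'\in\Gal_F$, the element $x=(\sigma-1)h'(\sigma^*-1)$ is strictly triangular. Both $\rho(\sigma-1)$ and its adjugate $\rho(\sigma^*-1)$ are non-zero modulo $\fm$. So we can choose $h'$ and $h$ such that $\tr(xh)$ is a unit of $\TT$. Then $b_{v,h}$ is bijective by \eqref{eq:CH}. The element $xh/\tr(xh)$ acts on $W_v$ as a projector onto $E_v$. It is an idempotent matrix of trace one over the local quotient of $\TT$ that acts faithfully on the modules $W_v$. Its image in $\cV\otimes W'$ is therefore isomorphic to $W'$.
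\end{proof}

The lemma applies to $w$. Put $\bQ=E_w$, a system in the levels at $S$. It is a quotient of $\bM(\sI_w)$, and it is isomorphic to the saturated submodule $Y_w$. Hence, at each $v\in S$, the map $\partial$ is surjective on $\bQ$ and $\partial^t$ is injective modulo $p$. Let $\bar Y\subset\bQ(\sI_v)$ be the kernel of $\partial$ at $v$, and let $\bar E$ be the cokernel of $\partial^t$ at $v$. Both are torsion-free.

Now take the cokernel of $\partial^t$ at $w$ in the sequences which define $Y_v$ and $E_v$, and in the sequence of Theorem \ref{thm:geom}(b). This operation preserves exactness, because $\partial^t$ is injective on $\bM$ and on its submodule $Y_v$. We obtain an exact sequence
\begin{equation}\label{eq:barW}
0\to\bar E\to\cV\otimes_\TT\bar W'\xrightarrow{\ \pr\ }\bar Y\to0
\end{equation}
for a torsion-free $\TT$-module $\bar W'$, functorially in the levels at $S\setminus\{v\}$.

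\begin{lemma}\label{lem:scalar}
Let $v\in S$, and assume that $\Gal_{F_v}$ acts trivially on $A[p]$, so that $v\nmid p$ by \textup{(H)}. Let $\tau$ be an inertia element at $v$ as in Theorem \textup{\ref{thm:geom}(c)}, and put $\bn=\rho(\tau)-1$. Let $\bZ$ and $\bR$ be the kernel and the image of $\alpha\mapsto\alpha\circ\bn$ on $\Hom_\TT(\cV,\bQ(\sI_v))$.
\begin{enumerate}
\item[(i)] There is $\varepsilon\in\Z_p^\times$ such that $b_{v,h}=\varepsilon\tr(\rho(h)\bn)$ on $\bM(\sI_v)$ for all $h$.
\item[(ii)] We have $\bR\subset\bZ$ and $\bZ/\bR\simeq\bQ(\sK_v)^4$.
\item[(iii)] The map $\iota:\bar W'\to\Hom_\TT(\cV,\bar Y)$ given by $\iota(m)(\xi)=\pr(\xi\otimes m)$ is an isomorphism onto $\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An automorphic representation occurring in $\bM(\sI_v)$ is either unramified or Steinberg at $v$. The unramified quadratic twist of the Steinberg representation cannot occur, since it would give a Frobenius eigenvalue $-1\neq1$ on $A[p]$. By local-global compatibility \cite{Ca2,Tay}, the matrix $\bn$ is zero in the first case, and non-zero and nilpotent in the second. After inverting $p$ we have $\bM(\sI_v)=\im\partial^t\oplus Y_v$, and this is the decomposition into the unramified and the Steinberg parts. Both sides of (i) vanish on $\im\partial^t$. The element $\tau-1$ is strictly triangular. By Theorem \ref{thm:geom}(b) it induces a unit multiple of $c_{\ord}$, hence a unit multiple of the natural map $Y_v\subset\bM(\sI_v)\to E_v$. So on $Y_v$ the assertion is the second identity of \eqref{eq:CH}.

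(ii) The determinant pairing and Lemma \ref{lem:nonscalar} identify $\Hom_\TT(\cV,\bQ)$ with $\cV\otimes\bQ\simeq W_w$, compatibly with $\tau$. Now apply Theorem \ref{thm:geom}(c) to $W_w$ at the prime $v$.

(iii) Since $\tau$ acts trivially on $\bar Y$, we have $\iota(m)\circ\bn=0$. On the Steinberg part, the kernel and the image of $\bn$ agree after inverting $p$. So a $p$-power multiple of $\iota(m)\in\bZ$ lies in $\bR$, and (ii) gives $\iota(m)\in\bR$.

If $\iota(m)=0$, then $\cV\otimes m\subset\bar E$ is killed by $\bn$, so all entries of $\bn$ kill $m$. The module $\bar W'$ is torsion-free and supported on representations that are Steinberg at $v$. Hence $m=0$.

Let $\xi_1,\xi_2$ be the standard basis of $\cV$, and let $e_{ij}$ be the matrix units. Given $a\in\bQ(\sI_v)$, write its image in $\bar E$ as $\bar a=\xi_1\otimes m_1+\xi_2\otimes m_2$. By (i) and $\TT$-linearity,
\[
\iota(m_i)(\xi_j)=\pr(e_{ji}\bar a)=\varepsilon\tr(e_{ji}\bn)\,a=\varepsilon\,\bn_{ij}\,a .
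\]
Thus $\iota(m_i)=\varepsilon(\xi_i^\vee\otimes a)\circ\bn$, and these elements generate $\bR$.
\end{proof}

Write $S=\{v_1,\dots,v_r\}$, and let $\mathfrak B$ be the set of all composites $b_{v_r,h_r}\circ\dots\circ b_{v_1,h_1}$.

\begin{lemma}\label{lem:gen}
At level $U$ we have $\bM_S=\sum_{b\in\mathfrak B}b\,\bM(\sI_S)$.
\end{lemma}

\begin{proof}
We first prove the analogous statement for $\bQ$. Let $J\subset S$ and $v\in S\setminus J$, and assume that $\bQ$ is $J$-acyclic for all levels at $S\setminus J$. We claim that $\bQ$ is $(J\cup\{v\})$-acyclic and that
\begin{equation}\label{eq:step}
\bQ_{J\cup\{v\}}=\sum_hb_{v,h}\bigl(\bQ(\sI_v)_J\bigr).
\end{equation}
The complex $C_{J\cup\{v\}}(\bQ)$ is quasi-isomorphic to $C_J(\bar Y)$ shifted by one. So we must show that $\bar Y$ is $J$-acyclic and compute $\bar Y_J$. By the assumption, $\bar E$ is $J$-acyclic and $\bQ(\sI_v)_J\to\bar E_J$ is onto. If Lemma \ref{lem:nonscalar} applies to $v$, then some $b_{v,h}:\bar E\to\bar Y$ is bijective, and the claim follows.

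Otherwise Lemma \ref{lem:scalar} gives exact sequences of systems
\[
0\to\bZ\to\Hom_\TT(\cV,\bQ(\sI_v))\to\bR\to0,\qquad0\to\bR\to\bZ\to\bQ(\sK_v)^4\to0 .
\]
Write $H_i$ for the homology of $C_J$. Let $i\leq\#J$, and suppose that $H_{i-1}(\bR)=0$, as is the case for $i=0$. The second sequence gives $H_{i-1}(\bZ)=0$. The first then shows that $H_i(\Hom_\TT(\cV,\bQ(\sI_v)))\to H_i(\bR)$ is onto. By induction on $i$, the system $\bR$ is $J$-acyclic, and
\[
\bR_J=\Hom_\TT(\cV,\bQ(\sI_v)_J)\circ\bn.
\]
By Lemma \ref{lem:scalar}(iii), the middle term of \eqref{eq:barW} is $J$-acyclic. Hence so is $\bar Y$, and $\bar Y_J$ is generated by the values of the maps in $\bR_J$. Thus $\bar Y_J=\sum_{i,j}\bn_{ij}\bQ(\sI_v)_J$, which is \eqref{eq:step} by Lemma \ref{lem:scalar}(i).

Starting from $J=\emptyset$, we conclude that $\bQ$ is $S$-acyclic and that $\bQ_S=\sum_{b\in\mathfrak B}b\,\bQ(\sI_S)$.

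It remains to remove $w$. At $w$, the map $\partial$ identifies the cokernel of the natural map $Y_w\to E_w$ with the cokernel of
\[
\partial\partial^t=\begin{pmatrix}\mathrm N(w)+1&-\beta\\-\beta^t&2\end{pmatrix},\qquad\beta\beta^t=\cT_w+\mathrm N(w)+1,
\]
where $\beta$ is the incidence operator between the two kinds of vertices. By positivity $\ker\partial\partial^t=\ker\partial^t=0$. Since $p$ is odd, it follows that $\delta=\cT_w-\mathrm N(w)-1$ is injective on $\bM=\bM(\sK_w)$, and that
\[
0\to Y_w\to\bQ\to\bM/\delta\bM\to0
\]
is exact. These maps commute with $\mathfrak B$. As $Y_w\simeq\bQ$ is $S$-acyclic, the map $\bQ_S\to(\bM/\delta\bM)_S$ is onto. So every $\zeta\in\bM_S$ can be written as $\zeta_1+\delta\zeta_2$, with $\zeta_1\in\sum_bb\,\bM(\sI_S)\subset\bM_S$ and $\zeta_2\in\bM(\sI_S)$. The injectivity of $\delta$ gives $\zeta_2\in\bM_S$. By the choice of $w$, the operator $\delta$ acts through an element of $\fm$. Nakayama's lemma finishes the proof.
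\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Let $\mathcal C=\Z_p[G(\hat F^S)/U]$. By \eqref{eq:tree1} and neatness, $C_S(\bM)$ computes $H_*(G(F),\mathcal C)_\fm$. The pair $(g,\Gamma')$ sends $[\Gamma']$ to a class $\zeta\in H_r(G(F),\mathcal C)_\fm=\bM_S$, and $\Per(f,g,\Gamma';c_\lambda)=\langle f\cup c_\lambda,\zeta\rangle$. For $a\in\bM(\sI_S)$, write $f(a)\in M'$ for the value of $f(\otimes_v1_{\cO_v})$ on $a$. We claim that
\begin{equation}\label{eq:eval}
\langle f\cup c_\lambda,\;b_{v_r,h_r}\cdots b_{v_1,h_1}a\rangle=\pm\prod_{i=1}^r\lambda_{v_i}(q_{v_i})\kappa_{v_i}(h_i)\cdot f(a),
\end{equation}
with a sign depending only on $r$. This suffices. Indeed, Lemma \ref{lem:gen} writes $\zeta$ as a sum of such classes, and we let $\omega$ be the corresponding sum of the elements $\pm\prod_i\kappa_{v_i}(h_i)f(a)$.

We prove \eqref{eq:eval} by induction on $r$, the case $r=0$ being trivial. Put $v=v_r$ and $J=S\setminus\{v\}$. For a $G_v$-module $X$, the resolutions \eqref{eq:tree1} at $J$ give a spectral sequence converging to $H_*(G(F),X\otimes\mathcal C)_\fm$, whose $k$-th row is $C_J(\bigoplus_iH_k(\Gamma^i,X))$. For $X=\Z_p$ the only non-zero row is $C_J(Y_v)$, with $k=1$. For $X=\St_v/n$ it is $C_J(E_v/n)$, with $k=0$. Cap product with $c_{\lambda_v}$ maps the first spectral sequence to the second, and on these rows it is $\pm x_{\lambda_v}$, by Lemma \ref{lem:x}.

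Let $\zeta'\in\bM(\sI_v)_J$. By \eqref{eq:CH}, the cap product of $b_{v,h}\zeta'$ with $c_{\lambda_v}$ is $\pm\tr(x_{\lambda_v}h)$ times the image of $\zeta'$ under $\Z[G_v/\sI_v]\to\St_v/n$. Therefore
\[
\langle f\cup c_\lambda,b_{v,h}\zeta'\rangle=\pm\lambda_v(q_v)\kappa_v(h)\,\Bigl\langle f(\,\cdot\otimes1_{\cO_v})\cup\bigcup_{v'\in J}c_{\lambda_{v'}},\;\zeta'\Bigr\rangle .
\]
Here $f(\,\cdot\otimes1_{\cO_v})$ is an eigenform for $J$ of level $U\sI_v$, so the induction hypothesis applies.
\end{proof}

\section{The refined exceptional zero formula}\label{sec:main}

We return to the setting of \S\ref{sec:theta}, which may be definite or indefinite.

\subsection{An auxiliary split prime}
For a prime $p$, let $L_0^{(p)}$ be the field obtained by adjoining to $L_0$ all $p$-power roots of all elements of $K^\times$. Let $e_p$ be the power of $p$ which generates the ideal of $\Z_p$ spanned by the numbers
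\[
\tr\rho_A(h)-2,\qquad h\in\Gal_{L_0^{(p)}}.
\]
Put $e(L_0)=\prod_pe_p$. The fields $L_0^{(p)}$ are metabelian over $K$. The second derived subgroup of the adelic image of $\Gal_K$ is open in $\SL_2(\hat\Z)$. So $e(L_0)$ is a well-defined integer, bounded in terms of $A$ and $K$.

\begin{lemma}\label{lem:e}
If $A(L_0(\mu_p))[p]=0$, then $e_p=1$. This hypothesis holds for $L_0=K$ if $A[p]$ is an irreducible $\Gal_F$-module.
\end{lemma}

\begin{proof}
If $p\mid e_p$, every element of $\Gal_{L_0^{(p)}}$ acts unipotently on $A[p]$, so this group fixes a non-zero vector. Since $L_0^{(p)}/L_0(\mu_p)$ is a pro-$p$ Galois extension, we get $A(L_0(\mu_p))[p]\neq0$. Now suppose that $A[p]$ is irreducible and $A(K(\mu_p))[p]\neq0$. Then $\Gal_F$ acts on $A[p]$ through the abelian group $\Gal(K(\mu_p)/F)$. For odd $p$, the eigenlines of complex conjugation are stable. For $p=2$, the group has order two and fixes a vector. Both are impossible.
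\end{proof}

\begin{proposition}\label{prop:descent}
Let $n$ be a power of $p$. If $z\in H^r(T_S,\St_S/n)$ is negligible, then $e_p\Pi(z)=0$.
\end{proposition}

\begin{proof}
Let $h\in\Gal_{L_0^{(p)}}$. We show that $\tr\rho_A(h)-2$ kills $\Pi(z)$. Embed $\Gamma_1$ in $K^\times$ by $t\mapsto t/\bar t$. Apply Chebotarev's theorem to $h$ in the extension $L_0(A[n],\mu_{np^2},\Gamma_1^{1/np^2})$ of $K$. We get infinitely many primes $\ell$ of $F$, split in $K$ and with residue field $k_\ell$, such that:
\begin{itemize}
\item $a_\ell\equiv\tr\rho_A(h)$ modulo $n$;
\item $T(F_\ell)=F_\ell^\times$ has trivial image in $\cG/\cD$;
\item $np^2$ divides the order of $C=k_\ell^\times/\Delta$, where $\Delta$ is the image of $\Gamma_1$.
\end{itemize}
Take $\ell$ of large residue characteristic. We may assume that $U=U^\ell\times\sK_\ell$, with $T(F_\ell)$ diagonal, and that $\cT_\ell\phi=a_\ell\phi$. With $g_\ell=\left(\begin{smallmatrix}\varpi&1\\0&1\end{smallmatrix}\right)\in G_\ell$, we have for $y\in T(\hat F^S)$
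\begin{equation}\label{eq:hecke}
a_\ell\mu_y-\mu_{y\varpi}-\mu_{y\varpi^{-1}}=\sum_{a\in k_\ell^\times}\mu_{ayg_\ell}.
\end{equation}

Let $\Gamma'=\ker(\Gamma_1\to k_\ell^\times)$. Let $U'\subset U$ be the subgroup of elements that are upper unipotent modulo $\ell$; it is neat. Since
\[
g_\ell^{-1}\begin{pmatrix}\gamma&0\\0&1\end{pmatrix}g_\ell=\begin{pmatrix}\gamma&(\gamma-1)/\varpi\\0&1\end{pmatrix},
\]
the pairs $(ayg_\ell,\Gamma')$ with $a\in\cO_\ell^\times$ are admissible for $U'$. The period
\[
\pi_y(a)=\Per(\phi,ayg_\ell,\Gamma';z)\in M/n
\]
depends only on the image of $a$ in $C$. In \eqref{eq:hecke}, the sum over a coset $a\Delta$ is the norm of $\mu_{ayg_\ell}$ from $\Gamma'$ to $\Gamma_1$. By the projection formula, its period on $\Gamma_1$ is $\pi_y(a)$. Summing over representatives $y$ of $\cY$, we obtain
\[
(a_\ell-2)\,\Pi(z)=\sum_y\Bigl(\sum_{a\in C}\pi_y(a)\Bigr)\otimes\rec(y).
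\]
It suffices to show that $\pi_y$ has sum zero on each coset of $C^2$. The order $d$ of $C^2$ is divisible by $np$.

In the definite case, $\pi_y$ is constant on these cosets because $z$ is negligible, and we are done.

In the indefinite case, let $a_0\in\cO_\ell^\times$ lift a generator of $k_\ell^\times$. Let $\sigma\in\Gal_K$ be an inertia element above $\ell$ which lifts $\rec(a_0)$. It acts trivially on $A[n]$. By \eqref{eq:pergal} we have $\pi_y(a_0a)=\sigma\pi_y(a)$. For almost all inert $\fl$ and all $\fL\mid\fl$, formula \eqref{eq:red} shows that the reduction of $(\sigma^2-1)\pi_y(a)$ in $A(k_\fL)/n$ is
\[
\Per(\phi_\fL,a_0^2ayg_\ell,\Gamma';z)-\Per(\phi_\fL,ayg_\ell,\Gamma';z).
\]
This is zero because $z$ is negligible. Lemma \ref{lem:lg} of the appendix gives $(\sigma^2-1)^3\pi_y(a)=0$. Hence
\[
\sum_{j=0}^{d-1}\sigma^{2j}\pi_y(a)=\left(d+\binom d2(\sigma^2-1)+\binom d3(\sigma^2-1)^2\right)\pi_y(a)=0,
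\]
since the three coefficients are divisible by $n$.
\end{proof}

\subsection{The main result}
In the following statement, products with $P_\cD$ are formed by means of \eqref{eq:mult}.

\begin{theorem}\label{thm:main}
In both the definite and the indefinite case, $\theta_L\equiv0\pmod{I_S}$, and the following hold.
\begin{enumerate}
\item[(i)] In $M\otimes\Z[\cG]$ we have
\[
e(L_0)\prod_{v\in S^+}\ord(Q_v)\cdot\theta_L\equiv e(L_0)\,P_\cD\prod_{v\in S^+}\bigl(\rec_v(Q_v)-1\bigr)\pmod{I_\cD I_S}.
\]
\item[(ii)] Assume that $S=S^+$. Let $p$ be odd, with $A[p]$ irreducible and $A(L_0(\mu_p))[p]=0$, and assume \textup{(H)}. Then $P_\cD=\prod_{v\in S}\ord(q_v)\cdot P'$ for a unique $P'\in M_{L_0}\otimes\Z_p[\cG/\cD]$, and in $M\otimes\Z_p[\cG]$ we have
\[
\theta_L\equiv P'\prod_{v\in S}\bigl(\rec_v(q_v)-1\bigr)\pmod{I_\cD I_S}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lead}, we only have to compute $\Pi(c_{\rec})$. Decompose each $\cD_v$ into cyclic groups of prime power order. Then $\bigotimes_v\cD_v$ is a direct sum of groups $\Z/n$ with $n$ a prime power, and each projection is a tensor product of homomorphisms $\cD_v\to\Z/n$. So it is enough to compute $\Pi(c_\lambda)$ for families of homomorphisms $\lambda_v:T(F_v)\to\Z/n$.

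(i) Consider the class
\[
z=\Bigl(\bigcup_{v\in S^+}\ord(Q_v)c_{\lambda_v}-\bigcup_{v\in S^+}\lambda_v(Q_v)c_{\ord}\Bigr)\cup\bigcup_{v\in S^-}c_{\lambda_v}.
\]
Changing one factor at a time, we write $z$ as a sum of $r$ classes of the form $c_{\lambda_v^\sharp}\cup z'$. So $z$ is negligible by Proposition \ref{prop:negl}, and $e(L_0)\Pi(z)=0$ by Proposition \ref{prop:descent}. This is (i).

(ii) We have $e_p=1$ by Lemma \ref{lem:e}, and only powers $n$ of $p$ matter. Put $o=\prod_v\ord(q_v)$, and let $p^a$ be its $p$-part. Write $c_{\ord}$ for the cup product of the classes $c_{\ord}$ over $S$. By Proposition \ref{prop:div}, all definite periods of $c_{\ord}\bmod p^a$ at neat level vanish. So this class is negligible, and $P_\cD=oP'$ for some $P'\in M\otimes\Z_p[\cG/\cD]$.

In the indefinite case we must choose $P'$ with care. The abelian group $\Gal(K^\ac/L_0)$ has no invariants in the finite module $A(K^\ac)[p^\infty]$. Hence its augmentation ideal is contained in no maximal ideal of the support of this module. Thus there is
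\[
\eta\in\Z[\Gal(K^\ac/L_0)]\quad\text{of degree one, with}\quad\eta\cdot A(K^\ac)[p^\infty]=0.
\]
Since $P_\cD$ is invariant, $(\sigma-1)P'$ is torsion for every $\sigma$ in this group. So $\eta P'$ is invariant, and $o\,\eta P'=P_\cD$. We replace $P'$ by $\eta P'$. It is unique because $A(L_0)[p]=0$.

Now let $l\in\Z$ lift $\prod_v\lambda_v(q_v)$, and let $j:\Z/n\to\Z/np^a$ be multiplication by $o$. By Proposition \ref{prop:div}, every definite period at neat level of
\[
z=j_*c_\lambda-l\,c_{\ord}\in H^r(T_S,\St_S/np^a)
\]
equals $ol\omega-lo\omega=0$. Hence $\Pi(z)=0$. Dividing by $o$, we see that $\Pi(c_\lambda)-lP'$ lies in the image in $(M/n)[\cG/\cD]$ of the torsion of $M\otimes\Z_p[\cG/\cD]$. In the definite case it is therefore zero. In the indefinite case it is killed by $\eta$. It is also fixed by $\Gal(K^\ac/L_0)$, by \eqref{eq:pergal}, so $\eta$ acts on it as the identity. In both cases $\Pi(c_\lambda)=\prod_v\lambda_v(q_v)\cdot P'$, which is (ii).
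\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sharp} and \ref{thm:Z} and of Corollary \ref{cor:padic}]
Take $S=S^+$ and $\cD=\cG$, so that $L_0=K$ and $I_\cD I_S\subset I^{r+1}$. Theorem \ref{thm:Z} follows from Theorem \ref{thm:main}(i) and Lemma \ref{lem:e}, with $e=e(K)$.

Theorem \ref{thm:main}(ii) gives Theorem \ref{thm:sharp} with $M$ in place of $M_L$. In the indefinite case it remains to descend to $L$. Let $\xi\in A(L)\otimes\Z_p[\cG]/I^{r+1}$ be the difference of the two sides, and let $\eta$ be as above. If $x\in A(K^\ac)$ and $p^kx\in A(L)$, then $\eta x\in A(L)$. So $\eta$ kills the kernel of $A(L)/p^k\to A(K^\ac)/p^k$ for all $k$, and therefore it kills $\xi$. On the other hand, \eqref{eq:shimura} shows that $\sigma\in\cG$, acting on $A(L)$, sends $\xi$ to $\xi\cdot\sigma^{-1}$. Thus $\eta$ acts on $\xi$ as an element of $1+I$, which is a unit modulo $I^{r+1}$. Hence $\xi=0$.

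For the corollary, note that $(\Z/p^k)[[\cG_\infty]]/I^{r+1}$ is a quotient of the group ring of a finite layer. Since $e$ and $P$ do not depend on the layer, we can pass to the limit in Theorem \ref{thm:Z}. Finally $\rec_v(Q_v)/\ord(Q_v)=\rec_v(q_v)/\ord(q_v)$ in $\cG_\infty\otimes\Q$.
\end{proof}

\section{Appendix: Divisibility at inert primes}

The following lemma uses the Chebotarev argument familiar from Kolyvagin's work. It needs no hypothesis on the Galois image.

\begin{lemma}\label{lem:lg}
Let $n\geq1$ and $x\in A(K^\ac)$. Assume that the reduction of $x$ lies in $nA(k_\fL)$ for almost all primes $\fl$ inert in $K$ and all $\fL\mid\fl$. If $\sigma\in\Gal_K$ acts trivially on $A[n]$, then $(\sigma^2-1)^2x\in nA(K^\ac)$.
\end{lemma}

\begin{proof}
Let $L'/K$ be a finite extension in $K^\ac$ over which $x$ is defined. Let $\xi\in H^1(L',A[n])$ be the Kummer class of $x$. Its restriction to the normal subgroup $\mathcal N=\Gal_{L'(A[n])}$ of $\Gal_F$ is a homomorphism.

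Let $\tau\in\Gal_F$ be any complex conjugation, and let $g\in\mathcal N$. Infinitely many primes $\fl$ have Frobenius $\tau g$ in the Galois closure of $L'(A[n],\frac1nx)$ over $F$. They are inert in $K$, and $(\tau g)^2\in\mathcal N$ is a Frobenius over $L'$ above $\fl$. The hypothesis gives $\xi((\tau g)^2)=0$, that is,
\[
\xi(\tau g\tau)=-\xi(g).
\]
Apply this to $\tau$ and to $\sigma\tau\sigma^{-1}$. The product $\sigma'=\sigma\tau\sigma^{-1}\tau$ then satisfies $\xi(\sigma'g\sigma'^{-1})=\xi(g)$. It acts trivially on $A[n]$, and it acts as $\sigma^2$ on $L'$. Hence $(\sigma'-1)\xi$ vanishes on $\mathcal N$, so it is inflated from $H^1(L'(A[n])/L',A[n])$. The element $\sigma'$ acts trivially on this group, because it acts trivially on $A[n]$ and therefore centralizes $\Gal(L'(A[n])/L')$. Thus $(\sigma^2-1)^2\xi=0$, and we conclude by the injectivity of the Kummer map.
\end{proof}

\end{document}
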